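\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\cc{{\mathbb C}}
\def\zz{{\mathbb Z}}
\def\rr{{\mathbb R}}
\def\qq{{\mathbb Q}}
\def\pp{{\mathbb P}}
\def\rk{\operatorname{rk}}
\def\Hom{\operatorname{Hom}}
\def\End{\operatorname{End}}
\def\Cl{\operatorname{Cl}}
\def\Pic{\operatorname{Pic}}
\def\NS{\operatorname{NS}}
\def\Vol{\operatorname{Vol}}
\def\res{\operatorname{res}}

\begin{document}
\title{Picard numbers of sparse complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the Noether--Lefschetz problem for systems of Laurent polynomials with
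arbitrary prescribed monomials. For very general coefficients, the difference between
the second Betti number and the Picard number of the variety defined by the system is
an explicit sum of values of local $h^*$-polynomials of Cayley polytopes.
\end{abstract}
\maketitle

\section*{Introduction}
Let $A_1,\dots,A_k$ be finite subsets of a lattice $M$ and let $T$ be the complex
torus with character lattice $M$. General Laurent polynomials $f_1,\dots,f_k$
supported on these sets cut out a smooth subvariety $Z$ of $T$, called a
{\em sparse complete intersection}. The Hodge numbers of its closure $\bar Z$ in a
suitable smooth toric variety are computed from the Newton polytopes by the algorithm
of Danilov and Khovanskii \cite{DK}. The Picard number is subtler: even its very
general value depends on the sets $A_i$ and not only on their convex hulls. To find
this value is the {\em Noether--Lefschetz problem} for the given supports. It amounts
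to finding the {\em Lefschetz number}
\[
\lambda(Z)=b_2(\bar Z)-\rho(\bar Z),
\]
which does not depend on the compactification.

The answer is classical in two extreme cases. A very general surface of degree at
least four in $\pp^3$ has Picard number one, a theorem which Moishezon \cite{Mo}
extended to very ample divisors on smooth threefolds. For surfaces defined by four
monomials, the Delsarte surfaces, $\lambda$ is given by a formula of Shioda
\cite{Sh2} (see also \cite{Sto}). In between there are partial results. Surfaces in
weighted projective spaces were studied by Steenbrink, Cox and de Jong
\cite{Ste,Co,dJS}. Bruzzo and Grassi \cite{BG} proved that a very general ample
surface in a simplicial toric threefold has the Picard number of the threefold if a
multiplication map of its Jacobian ring is onto. Ravindra and Srinivas \cite{RS}
proved the analogous statement for class groups of normal threefolds when the adjoint
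sheaf is globally generated. For K3 surfaces given by reflexive polytopes see
\cite{Ro,DHKOP}. We know of no earlier answer for arbitrary supports, even for one
equation in three variables.

Here we give the answer for all supports, in every dimension and codimension. We do
not assume that the Newton polytopes are full-dimensional, that the $A_i$ contain all
their lattice points, or that they generate $M$. Theorem \ref{main} has the form
\[
\lambda(Z)=\sum_{E_{K,\Lambda}(0)\neq 0}E_{K,\Lambda}(1).
\]
Here $K$ runs over certain subsystems that define a surface in a quotient of $T$,
$\Lambda$ runs over the cyclic overlattices of the lattice generated by their
supports, and $E_{K,\Lambda}$ is an explicit combination of local $h^*$-polynomials.
The formula comes from a decomposition of the lowest weight cohomology of $Z$, in any
positive degree, into pairwise non-isomorphic simple monodromy modules (Theorem
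\ref{simple}). As an application we decide for which ample line bundles on projective
toric threefolds the Noether--Lefschetz theorem holds, and by how much it fails for
the others (Theorem \ref{toric}).

The proof does not use vanishing cycles or Jacobian rings. We compute the
endomorphisms of the monodromy representation on the fibre square of the universal
family, which has a stratification whose codimensions are Khovanskii's defects of the
subsystems. Fibre squares are used in a similar way in Katz's method of moments
\cite{Ka} and in Voisin's work on Bloch's conjecture \cite{Vo}. For a single equation,
the irreducibility of the summands is close to the classical theorem of Lefschetz and
to Brylinski's results on the Radon transform \cite{Br}.

Section \ref{sec-pre} collects what we need on sparse systems and Hodge theory.
In section \ref{sec-inv} we find the invariant classes on products, and in section
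\ref{sec-mon} we deduce the decomposition of the monodromy representation. Section
\ref{sec-cay} expresses the summands through Cayley polytopes and contains the formula
for $\lambda(Z)$. In section \ref{sec-one} we make the formula elementary for one
equation in three variables and recover Shioda's result. Section \ref{sec-app} treats
toric threefolds and gives an explicit surface of Picard number one in $\pp^3$ in each
degree at least four.

\section{Preliminaries}\label{sec-pre}
Varieties are complex, quasi-projective and possibly reducible. Cohomology has
rational coefficients unless otherwise stated. A property holds for a {\em very
general} point if it holds outside countably many proper closed subvarieties.

Let $M$ be a lattice of rank $n$. For a lattice $\Lambda$ we put
$T_\Lambda=\Hom(\Lambda,\cc^*)$, and $T=T_M$. We fix finite sets
$A_1,\dots,A_k\subset M$ and assume that $0\in A_i$ for all $i$, which can be arranged
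by multiplying each equation by a monomial. Let $V_i$ be the space of Laurent
polynomials with support contained in $A_i$, and let $V=V_1\times\dots\times V_k$.

For $I\subseteq[k]=\{1,\dots,k\}$ let $\Lambda_I\subseteq M$ be the subgroup generated
by the $A_i$ with $i\in I$, and let $M_I=M\cap(\Lambda_I\otimes\qq)$ be its saturation.
The {\em defect} of $I$ is
\[
\delta(I)=\rk\Lambda_I-|I|.
\]
The supports are {\em independent} if $\delta(I)\geq0$ for all $I$. The next result
can be found in \cite[\S 2]{Kh}.

\begin{theorem}\label{khov}
Let $f=(f_1,\dots,f_k)\in V$ be general. The set $\{f_1=\dots=f_k=0\}\subseteq T$ is
non-empty if and only if the supports are independent. In that case the differentials
$df_1,\dots,df_k$ are linearly independent at each of its points.
\end{theorem}

From now on the supports are independent. Given a general $f\in V$ and a lattice
$\Lambda$ with $\Lambda_I\subseteq\Lambda\subseteq M$, we put
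\[
Z(I,\Lambda)=\{x\in T_\Lambda: f_i(x)=0,\ i\in I\},\qquad
Y_I=Z(I,M),\qquad Z_I=Z(I,M_I),
\]
and $Z=Y_{[k]}$. The variety $Z_I$ is smooth and affine of dimension $\delta(I)$, and
the projection $p_I:Y_I\to Z_I$ is a trivial fibration in tori. We also write $p_I$
for its restriction to $Y_J$ when $J\supseteq I$. The finite abelian group
\[
G_I=\Hom(M_I/\Lambda_I,\cc^*)\subset T_{M_I}
\]
acts on $Z_I$ by translations.

The {\em pure cohomology} of a smooth variety $Y$ is the lowest weight part
$P^d(Y)=W_dH^d(Y)$. It is the image of $H^d(\bar Y)$ for any smooth projective
compactification $\bar Y$ \cite[Corollaire 3.2.17]{De}. It is preserved by pull-backs
and by proper push-forwards, and it satisfies the K\"unneth formula. We write $\res$
for restriction to a subvariety.

\begin{lemma}\label{pure}
Let $Y$ be a smooth variety.
\begin{enumerate}
\item If $Y'\subseteq Y$ is open, then $P^d(Y)\to P^d(Y')$ is onto. If moreover
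$S=Y\setminus Y'$ is smooth of pure codimension $c$, then the kernel is the Gysin
image of $P^{d-2c}(S)$.
\item If $Y$ is open in a vector bundle over an open subset of a torus, then
$P^d(Y)=0$ for $d>0$.
\item We have $P^2(Y)^{2,0}=H^0(\bar Y,\Omega^2)$, and
$\lambda(Y)=b_2(\bar Y)-\rho(\bar Y)$ is the codimension in $P^2(Y)$ of the space of
Hodge classes.
\end{enumerate}
\end{lemma}

\begin{proof}
A compactification of $Y$ is also one of $Y'$. The description of the kernel follows
from the Gysin sequence and the exactness of $W_d$. Since $H^d$ of a torus has weight
$2d$, (1) implies (2). The kernel of $H^2(\bar Y)\to P^2(Y)$ is spanned by the classes
of the boundary divisors. Thus (3) follows from the Lefschetz theorem on
$(1,1)$-classes and the semisimplicity of polarizable Hodge structures.
\end{proof}

Let $\Lambda_I\subseteq\Lambda\subseteq M$. The group $\Hom(M/\Lambda,\cc^*)$ acts on
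$Y_I$, and it acts on cohomology through its finite group of components. The map
$Y_I\to Z(I,\Lambda)$ is a trivial fibration in tori followed by the quotient by this
finite group. Hence pull-back gives identifications
\begin{equation}\label{descent}
P^d(Z(I,\Lambda))=P^d(Y_I)^{\Hom(M/\Lambda,\cc^*)},\qquad P^d(Z_I)=P^d(Y_I).
\end{equation}

We call a family $\mathcal Y\to U$ over a smooth connected variety {\em good} if it is
the complement of a relative simple normal crossing divisor in a smooth projective
family. Fibre products of good families are good, and every smooth family becomes good
after shrinking $U$.

\begin{lemma}\label{family}
Let $\mathcal Y\to U$ be a good family, $Y$ be its fibre over $u\in U$ and
$\Pi=\pi_1(U,u)$.
\begin{enumerate}
\item The spaces $P^d(Y)$ form a polarizable variation of Hodge structure. Each of its
quotient variations is isomorphic to a direct summand, and is semisimple and self-dual
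as a $\Pi$-module.
\item Every $\Pi$-invariant class of $P^d(Y)$ is the restriction of a class of
$P^d(\mathcal Y)$.
\item If $u$ is very general, the Hodge classes of $P^2(Y)$ form a $\Pi$-submodule.
\end{enumerate}
\end{lemma}

\begin{proof}
The $P^d(Y)$ form a quotient of the polarizable variation given by the compactified
fibres $\bar Y$, whose monodromy is semisimple \cite[Th\'eor\`eme 4.2.6]{De}. Taking
orthogonal complements gives (1). By semisimplicity an invariant class of $P^d(Y)$
lifts to an invariant class of $H^d(\bar Y)$. The latter extends to a smooth
compactification of the total space \cite[Th\'eor\`eme 4.1.1]{De}, which gives (2).
For (3), choose $u$ outside the countably many proper Hodge loci, which are algebraic
by \cite{CDK}. Then a Hodge class at $u$ remains Hodge along every path.
\end{proof}

We fix a dense open set $U\subseteq V$ over which the conclusion of Theorem \ref{khov}
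holds for every subsystem and all the $Y_I$ form good families. From now on $f\in U$
and $\Pi=\pi_1(U,f)$. We may shrink $U$ finitely many times.

\section{Invariant classes}\label{sec-inv}
We fix an integer $d\geq1$. Let $K\subseteq[k]$ have defect $d$ and, for $g\in G_K$,
let $\Gamma_g\subset Z_K\times Z_K$ be the graph of $g$. Since $Z_K$ is affine of
dimension $d$, it has no cohomology in degree greater than $d$. Cycle classes are
pure, so that
\begin{equation}\label{graph}
[\Gamma_g]=(1\otimes g)[\Gamma_1]\in P^d(Z_K)\otimes P^d(Z_K).
\end{equation}

\begin{proposition}\label{invariant}
Let $I,J\subseteq[k]$. The space of $\Pi$-invariants of $P^{2d}(Y_I\times Y_J)$ is
spanned by the classes
\[
(p_K\times p_K)^*[\Gamma_g],\qquad K\subseteq I\cap J,\quad \delta(K)=d,\quad g\in G_K.
\]
\end{proposition}

\begin{proof}
The total space of the family of the $Y_I\times Y_J$ is
\[
\mathcal W=\{(x,y,f)\in T\times T\times U:\ f_i(x)=0\ (i\in I),\ f_j(y)=0\ (j\in J)\}.
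\]
It is smooth of pure dimension $2n+\dim V-|I|-|J|$. For $K$ and $g$ as in the
statement, the graphs $\Gamma_g$ form a subvariety of the total space of the
$Z_K\times Z_K$, which is smooth over $U$ and has codimension $d$. Let
$c_{K,g}\in P^{2d}(\mathcal W)$ be the pull-back of its class. It restricts to
$(p_K\times p_K)^*[\Gamma_g]$ on each fibre. By Lemma \ref{family}(2) it is enough to
show that the $c_{K,g}$ span $P^{2d}(\mathcal W)$.

For $t\in T$ let $K(t)$ be the set of $i\in I\cap J$ such that $t^a=1$ for all
$a\in A_i$. For any $K\subseteq I\cap J$ and $g\in G_K$ put
\[
C_{K,g}=\{t\in T: t|_{M_K}=g\},\qquad B_{K,g}=\{t\in C_{K,g}: K(t)=K\}.
\]
Since $M_K$ is saturated, $C_{K,g}$ is a coset of a subtorus of dimension
$n-\rk\Lambda_K$. The subset $B_{K,g}$ is open in it, and the other points of
$C_{K,g}$ satisfy $K(t)\supsetneq K$. The sets $B_{K,g}$ form a partition of $T$, so
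that the sets
\[
S_{K,g}=\{(x,y,f)\in\mathcal W: y/x\in B_{K,g}\}
\]
form a partition of $\mathcal W$.

Because $0\in A_i$, the evaluations at $x$ and at $y$ are non-zero linear forms on
$V_i$, and they are proportional exactly when $x^a=y^a$ for all $a\in A_i$. Thus, for
$y/x\in B_{K,g}$, the equations of $\mathcal W$ impose exactly $|I|+|J|-|K|$
independent linear conditions on $f$. It follows that $S_{K,g}$ is open in a vector
bundle over $T\times B_{K,g}$. If it is not empty, then it is smooth and irreducible of
codimension
\[
\rk\Lambda_K-|K|=\delta(K)
\]
in $\mathcal W$, and by Lemma \ref{pure}(2) it has no pure cohomology in positive
degree.

List the non-empty strata as $S_1,\dots,S_N$ with $|K|$ non-decreasing. The closure of
$S_{K,g}$ lies in the locus $y/x\in C_{K,g}$, and the points of this locus outside
$S_{K,g}$ belong to later strata. Hence each $\mathcal W_s=S_1\cup\dots\cup S_s$ is
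open in $\mathcal W$, and $S_s$ is closed in $\mathcal W_s$.

Suppose that $\alpha\in P^{2d}(\mathcal W)$ vanishes on $\mathcal W_{s-1}$, and let
$S_s=S_{K,g}$. By Lemma \ref{pure}(1) the restriction of $\alpha$ to $\mathcal W_s$
comes from $P^{2d-2\delta(K)}(S_s)$. It is therefore zero if $\delta(K)\neq d$, and a
multiple of $[S_s]$ if $\delta(K)=d$. In the second case the preimage in
$\mathcal W_s$ of the family of graphs $\Gamma_g$ is exactly $S_s$, which is
irreducible of the expected codimension $d$. Thus $c_{K,g}$ restricts on
$\mathcal W_s$ to a positive multiple of $[S_s]$, and after subtracting a multiple of
$c_{K,g}$ the class $\alpha$ vanishes on $\mathcal W_s$. We conclude by induction on
$s$, starting from $\mathcal W_0=\emptyset$.
\end{proof}

\begin{corollary}\label{generate}
For every $I\subseteq[k]$ the space $P^d(Y_I)$ is the sum of the subspaces
$\res P^d(Y_K)$ with $K\subseteq I$ and $\delta(K)=d$.
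\end{corollary}

\begin{proof}
Let $P'$ be this sum. By Proposition \ref{invariant} and \eqref{graph}, every
invariant tensor of $P^d(Y_I)\otimes P^d(Y_I)$ lies in $P'\otimes P'$. Since
$P^d(Y_I)$ is self-dual, one of these tensors is non-degenerate. Hence $P'=P^d(Y_I)$.
\end{proof}

\section{In terms of the monodromy}\label{sec-mon}

\begin{definition}
A {\em pair of defect $d$} is a pair $(K,\Lambda)$ where $K\subseteq[k]$ has defect $d$
and $\Lambda$ is a lattice with $\Lambda_K\subseteq\Lambda\subseteq M_K$ such that
$\Lambda/\Lambda_K$ is cyclic.
\end{definition}

There are finitely many such pairs. For $K$ of defect $d$ we put
\[
N_K=P^d(Y_K)\Big/\sum_{i\in K}\res P^d(Y_{K\setminus\{i\}}).
\]
The group $\Hom(M/\Lambda_K,\cc^*)$ preserves $Y_K$ and all the $Y_{K\setminus\{i\}}$.
Thus its group of components $G_K$ acts on the variation of Hodge structure $N_K$. The
characters of $G_K$ are the elements of $M_K/\Lambda_K$, and two of them are Galois
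conjugate exactly when they generate the same subgroup. The decomposition of $\qq[G_K]$
as a product of cyclotomic fields therefore gives a decomposition of variations
\[
N_K=\bigoplus_\Lambda N_{K,\Lambda},
\]
indexed by the pairs $(K,\Lambda)$, where $N_{K,\Lambda}\otimes\cc$ is the sum of the
eigenspaces of the generators of $\Lambda/\Lambda_K$. Using Lemma \ref{family}(1), we
identify $N_K$ with a subvariation of $P^d(Y_K)$ complementary to the subspace by which
we have divided.

\begin{theorem}\label{simple}
Let $d\geq1$ and let $(K,\Lambda)$ run over the pairs of defect $d$.
\begin{enumerate}
\item The non-zero $\qq[\Pi]$-modules $N_{K,\Lambda}$ are simple and pairwise
non-isomorphic.
\item The space $P^d(Z)$ is the direct sum of the $\res N_{K,\Lambda}$, and each
restriction $N_{K,\Lambda}\to P^d(Z)$ is either zero or injective.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $K$ and $L$ have defect $d$. By semisimplicity an invariant of $N_K\otimes N_L$
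lifts to an invariant of $P^d(Y_K)\otimes P^d(Y_L)\subseteq P^{2d}(Y_K\times Y_L)$. By
Proposition \ref{invariant} the lift is a combination of classes
$(p_J\times p_J)^*[\Gamma_g]$ with $J\subseteq K\cap L$. By \eqref{graph} such a class
lies in $\res P^d(Y_J)\otimes\res P^d(Y_J)$, so its image in $N_K\otimes N_L$ is zero
unless $J=K=L$. As $N_K$ is self-dual, this shows that
\[
\Hom_\Pi(N_K,N_L)=0\quad\text{for } K\neq L.
\]

Now let $K=L$, and let $\theta:N_K^\vee\to N_K$ be the map defined by $[\Gamma_1]$. By
the above and \eqref{graph}, every $\Pi$-equivariant map $N_K^\vee\to N_K$ is of the
form $a\circ\theta$ with $a\in\qq[G_K]$. One of these maps is an isomorphism, hence
$\theta$ is an isomorphism. If $\varphi\in\End_\Pi(N_K)$, then
$\varphi\circ\theta=a\circ\theta$ for some $a$, and so $\varphi=a$. Thus
$\End_\Pi(N_K)$ is the image of $\qq[G_K]$. It follows that there are no non-zero
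equivariant maps between different summands $N_{K,\Lambda}$, and that the endomorphism
ring of each non-zero summand is a field. Since the summands are semisimple, this
proves (1).

We claim that $P^d(Y_I)$ is the sum of the $\res N_K$ with $K\subseteq I$ and
$\delta(K)=d$. This follows by induction on $|I|$ from Corollary \ref{generate} and the
equality
\[
P^d(Y_K)=N_K+\sum_{i\in K}\res P^d(Y_{K\setminus\{i\}}).
\]
For $I=[k]$ we find that $P^d(Z)$ is the sum of the $\res N_{K,\Lambda}$. Now (2)
follows from (1).
\end{proof}

\begin{corollary}\label{dichotomy}
Let $d=2$ and let $f$ be very general. Then $\lambda(Z)$ is the sum of the dimensions
of those $N_{K,\Lambda}$ which satisfy $N_{K,\Lambda}^{2,0}\neq0$ and whose restriction
to $Z$ is not zero.
\end{corollary}

\begin{proof}
The decomposition in Theorem \ref{simple}(2) is one of Hodge structures. By Lemma
\ref{family}(3) the Hodge classes in a simple summand form a submodule. This submodule
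is the whole summand if the summand has type $(1,1)$, and it is zero otherwise. Now
apply Lemma \ref{pure}(3).
\end{proof}

\begin{corollary}\label{nl}
Assume that $Z$ is a surface, that $\Lambda_{[k]}=M$, and that no proper subset of
$[k]$ has defect $2$. Let $f$ be very general and let $\bar Z$ be a smooth projective
compactification of $Z$. If $h^{2,0}(\bar Z)>0$, then $\NS(\bar Z)\otimes\qq$ is spanned
by the curves in $\bar Z\setminus Z$.
\end{corollary}

\begin{proof}
The only pair of defect $2$ is $([k],M)$. By Corollary \ref{dichotomy} we have
$\lambda(Z)=\dim P^2(Z)$, that is, $P^2(Z)$ has no non-zero Hodge classes.
\end{proof}

The next lemma will tell us which summands survive on $Z$.

\begin{definition}
A subset $K\subseteq[k]$ is {\em dominated} if $\delta(J)\geq\delta(K)$ for all $J$ with
$K\subseteq J\subseteq[k]$.
\end{definition}

\begin{lemma}\label{dominant}
Let $f$ be general. The image of $p_K:Z\to Z_K$ is dense if $K$ is dominated, and has
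dimension less than $\delta(K)$ otherwise.
\end{lemma}

\begin{proof}
The variety $\mathcal Z=\{(z,f)\in T_{M_K}\times V: f_i(z)=0,\ i\in K\}$ is a vector
bundle over $T_{M_K}$, hence it is irreducible of dimension $\dim V+\delta(K)$. Let
$\mathcal I\subseteq\mathcal Z$ be the constructible set of pairs $(z,f)$ such that $z$
is the image of a common zero of $f_1,\dots,f_k$.

Fix $z$ and the $f_i$ with $i\in K$. The fibre of $T\to T_{M_K}$ over $z$ is isomorphic
to $T_{M/M_K}$. For $j\notin K$, restriction to this fibre maps $V_j$ onto the space of
Laurent polynomials supported on the image of $A_j$ in $M/M_K$. With respect to these
images a set $J\subseteq[k]\setminus K$ has defect $\delta(K\cup J)-\delta(K)$. By
Theorem \ref{khov}, for a general choice of the remaining $f_j$ the pair $(z,f)$ lies in
$\mathcal I$ if $K$ is dominated, and outside $\mathcal I$ if it is not. Thus
$\mathcal Z\setminus\mathcal I$ in the first case, and $\mathcal I$ in the second, has
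dimension less than $\dim\mathcal Z$. Taking the fibre over a general $f$ gives the
statement.
\end{proof}

\section{In terms of Cayley polytopes}\label{sec-cay}
Let $\Delta$ be a polytope with vertices in a lattice $\Lambda$. Its $h^*$-polynomial is
defined by
$\sum_{j\geq0}|j\Delta\cap\Lambda|\,t^j=h^*(\Delta;t)/(1-t)^{\dim\Delta+1}$. Its
{\em local $h^*$-polynomial} \cite{Sta} is
\[
\ell^*(\Delta,\Lambda;t)=\sum_F(-1)^{\dim\Delta-\dim F}\,h^*(F;t)\,g([F,\Delta]^*;t).
\]
The sum is over all faces, including the empty one, which has dimension $-1$ and
$h^*=1$. The last factor is Stanley's $g$-polynomial of the dual of the interval
$[F,\Delta]$ in the face lattice. The coefficient of $t$ in $\ell^*$ is the number of
lattice points in the relative interior of $\Delta$, when $\dim\Delta>0$.

The following result is due to Batyrev and Borisov \cite{BB}. For this formulation see
\cite[\S5]{BM} and \cite{KS}. It is usually stated for the weight $m$ part of $H^m_c$,
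which is Poincar\'e dual to $P^m$.

\begin{theorem}\label{local}
Let $Q\subset T_\Lambda$ be the hypersurface defined by a general Laurent polynomial
with given support, whose Newton polytope $\Delta$ has dimension $\rk\Lambda=m+1\geq2$.
Then
\[
\sum_p h^{p,m-p}(P^m(Q))\,t^{p+1}=\ell^*(\Delta,\Lambda;t).
\]
\end{theorem}

\begin{definition}
Let $(K,\Lambda)$ be a pair of defect $d\geq1$ and let $(e_i)_{i\in K}$ be the standard
basis of $\zz^K$. The {\em Cayley polytope} $\Delta_K$ is the convex hull of the sets
$A_i\times\{e_i\}$, $i\in K$, in $(M_K\oplus\zz^K)\otimes\rr$. We put
\[
E_{K,\Lambda}(t)=t^{-|K|}\sum_{\Lambda_K\subseteq\Lambda'\subseteq\Lambda}
\mu([\Lambda:\Lambda'])\;\ell^*(\Delta_K,\Lambda'\oplus\zz^K;t),
\]
where $\mu$ is the M\"obius function.
\end{definition}

The proof of the next statement is a form of the Cayley trick (see \cite[\S6]{DK}).

\begin{proposition}\label{cayley}
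For every pair of defect $d\geq1$ we have
\[
E_{K,\Lambda}(t)=\sum_a h^{a,d-a}(N_{K,\Lambda})\,t^a.
\]
\end{proposition}

\begin{proof}
Write $Z'_I=Z(I,\Lambda)$ for $I\subseteq K$. Taking invariants under
$\Hom(M/\Lambda,\cc^*)$ in the definition of $N_K$ and using \eqref{descent}, we get
\begin{equation}\label{sum}
N':=P^d(Z'_K)\Big/\sum_{i\in K}\res P^d(Z'_{K\setminus\{i\}})
\ \cong\bigoplus_{\Lambda_K\subseteq\Lambda'\subseteq\Lambda}N_{K,\Lambda'}.
\end{equation}

Let $I\subseteq K$ have $r\geq1$ elements. Let $\pp_I\cong\pp^{r-1}$ be the projective
space with coordinates $y_i$, $i\in I$, let $h$ be its hyperplane class, and let
\[
Q_I=\Big\{\sum_{i\in I}y_if_i(x)=0\Big\}\subset T_\Lambda\times\pp_I.
\]
This hypersurface is smooth, because the $df_i$ are independent along $Z'_I$. Consider
the inclusion $j:Z'_I\times\pp_I\to Q_I$, which has codimension $r-1$, and the
projection $\pi:Z'_I\times\pp_I\to Z'_I$. We claim that
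\[
\Phi_I=\pi_*j^*:P^{d+2r-2}(Q_I)\longrightarrow P^d(Z'_I)(1-r)
\]
is an isomorphism of Hodge structures.

The normal bundle of $j$ is the kernel of the map
$(y_i):\mathcal O^{\oplus r}\to\mathcal O(1)$, so its top Chern class is $(-h)^{r-1}$.
Hence $\Phi_I\circ j_*\pi^*=(-1)^{r-1}\mathrm{id}$, and it suffices to prove that
$j_*\pi^*$ is onto. This is clear for $r=1$. For $r\geq2$ the complement of
$Z'_I\times\pp_I$ in $Q_I$ is the projectivization of a vector bundle of rank $r-1$ on
$T_\Lambda\setminus Z'_I$. By Lemma \ref{pure}(2) it has no pure cohomology in degree
greater than $2r-4$. By Lemma \ref{pure}(1) and the projection formula, every class of
$P^{d+2r-2}(Q_I)$ is then of the form
\[
j_*\pi^*\beta+h\gamma,\qquad \beta\in P^d(Z'_I),\quad\gamma\in P^{d+2r-4}(Q_I).
\]
Since $Q_I$ is a divisor of class $h$, the class $h\gamma$ is the restriction of the
push-forward of $\gamma$ to $T_\Lambda\times\pp_I$. This push-forward lies in
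$P^{d+2r-2}(T_\Lambda\times\pp_I)$, which is zero because $d\geq1$. The claim follows.

Now let $r=|K|$ and $m=d+2r-2$, and let $Q\subseteq Q_K$ be the open set where no $y_i$
vanishes. We show that
\begin{equation}\label{trick}
P^m(Q)\cong N'(1-r).
\end{equation}
For $r=1$ this holds because $Q=Z'_K$ and $P^d(T_\Lambda)=0$. For $r\geq2$ the
complement of $Q$ is the union of the smooth divisors $Q_{K\setminus\{i\}}$. Removing
them one at a time and applying Lemma \ref{pure}(1), we see that $P^m(Q)$ is the
quotient of $P^m(Q_K)$ by the images of the Gysin maps
$\iota_{i*}:P^{m-2}(Q_{K\setminus\{i\}})\to P^m(Q_K)$. The divisor
$Q_{K\setminus\{i\}}$ meets $Z'_K\times\pp_K$ transversally along
$Z'_K\times\pp_{K\setminus\{i\}}$, so that base change gives
\[
\Phi_K\circ\iota_{i*}=\res\circ\,\Phi_{K\setminus\{i\}}.
\]
Since all the $\Phi_I$ are isomorphisms, we obtain \eqref{trick}.

Finally, $Q$ is a hypersurface in the torus $T_\Lambda\times(\cc^*)^K/\cc^*$ of dimension
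$m+1$. Its equation is general with support $\bigcup_{i\in K}A_i\times\{e_i\}$, and
$\dim\Delta_K=\rk\Lambda_K+r-1=m+1$. By Theorem \ref{local} and \eqref{trick},
\[
t^{r}\sum_a h^{a,d-a}(N')\,t^a=\ell^*(\Delta_K,\Lambda\oplus\zz^K;t).
\]
This holds for every pair $(K,\Lambda)$. The statement follows from \eqref{sum} by
M\"obius inversion over the subgroups of the cyclic group $\Lambda/\Lambda_K$.
\end{proof}

\begin{theorem}\label{main}
Let $A_1,\dots,A_k\subset M$ be independent finite sets containing $0$, and let
$Z\subset T$ be defined by very general Laurent polynomials with these supports. Then
every smooth projective compactification $\bar Z$ of $Z$ satisfies
\[
b_2(\bar Z)-\rho(\bar Z)=\sum E_{K,\Lambda}(1),
\]
where the sum is over the pairs $(K,\Lambda)$ of defect $2$ such that $K$ is dominated
and $E_{K,\Lambda}(0)\neq0$.
\end{theorem}

\begin{proof}
By Proposition \ref{cayley} we have $E_{K,\Lambda}(1)=\dim N_{K,\Lambda}$ and
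$E_{K,\Lambda}(0)=\dim N_{K,\Lambda}^{2,0}$. In view of Corollary \ref{dichotomy}, it
remains to show that a summand with $N_{K,\Lambda}^{2,0}\neq0$ has non-zero restriction
to $Z$ exactly when $K$ is dominated. By \eqref{descent} this restriction is induced by
$p_K^*:P^2(Z_K)\to P^2(Z)$.

If $K$ is dominated, then $p_K$ has dense image by Lemma \ref{dominant}. Choose smooth
projective compactifications to which $p_K$ extends. Pull-back is injective on their
holomorphic $2$-forms, so $p_K^*$ is injective on $N_{K,\Lambda}^{2,0}$ by Lemma
\ref{pure}(3). If $K$ is not dominated, then $p_K$ factors through a closed subvariety
of $Z_K$ of dimension at most one. This subvariety is affine, so its $H^2$ vanishes and
$p_K^*=0$.
\end{proof}

\begin{example}
Proper subsystems do contribute, and the hypothesis on the defects in Corollary
\ref{nl} cannot be dropped. Let $S\subset\pp^3\times\pp^1$ be a very general complete
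intersection of bidegrees $(e,0)$ and $(1,2)$, with $e=3$ or $4$. The sets of defect $2$
are $\{1\}$ and $\{1,2\}$. Both are dominated and satisfy $\Lambda_K=M_K$, so we omit
$\Lambda$ from the notation.

The surface $S$ is a double cover of a surface $S_1\subset\pp^3$ of degree $e$, branched
along a smooth quadric section. Its toric boundary spans the two hyperplane classes, and
the pull-back of the primitive cohomology of $S_1$ is orthogonal to them. Thus
$N_{\{1\}}$ is this primitive cohomology and $\dim N_{\{1,2\}}=b_2(S)-b_2(S_1)-1$. We get
\[
\begin{array}{c|c|c|c|c|c}
e & b_2(S) & E_{\{1\}} & E_{\{1,2\}} & \lambda & \rho(S)\\ \hline
3 & 22 & 6t & 1+12t+t^2 & 14 & 8\\
4 & 62 & 1+19t+t^2 & 4+31t+4t^2 & 21+39 & 2
\end{array}
\]
For $e=3$ the supports generate $M$ and $h^{2,0}(S)=1$, but the boundary curves do not
span $\NS(S)\otimes\qq$.
\end{example}

\section{The case of one equation}\label{sec-one}
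Let $k=1$ and $A=A_1$, let $\Lambda_A$ be the lattice generated by $A$ and let $\Delta$
be the convex hull of $A$. By Theorem \ref{main} we have $\lambda(Z)=0$ unless
$\dim\Delta=3$. After splitting off a torus we may thus assume that
$\rk M=\dim\Delta=3$.

For a face $F$ of $\Delta$ let $W_F$ be the linear space parallel to $F$, and let $v(F)$
be the volume of $F$, normalized so that a unimodular simplex of $\Lambda_A\cap W_F$ has
volume one. Let $\phi$ be the number of facets of $\Delta$. For $\chi\in M/\Lambda_A$ we
put
\[
b(\chi)=\sum_F(-1)^{3-\dim F}v(F)-
\begin{cases}\phi-1&\text{if }\chi=0,\\ 0&\text{otherwise,}\end{cases}
\]
where $F$ runs over the faces of positive dimension, including $\Delta$, such that
$\chi$ has a representative in $M\cap W_F$.

\begin{corollary}\label{one}
Let $Z\subset T$ be a very general surface with support $A$. Then
$\dim P^2(Z)=\ell^*(\Delta,M;1)=\sum_\chi b(\chi)$, and
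\[
\lambda(Z)=\sum_{\chi\in\mathcal T}b(\chi),
\]
where $\mathcal T$ is the set of $\chi\in M/\Lambda_A$ which generate the same subgroup
as the class of some point of $M$ in the interior of $\Delta$.
\end{corollary}

\begin{proof}
The number $g([F,\Delta]^*;1)$ equals $1$ if $\dim F\geq1$, equals $\epsilon-2$ if $F$ is
a vertex lying on $\epsilon$ edges, and equals $\phi-3$ if $F$ is empty. By Euler's
formula the sum of $\epsilon-2$ over the vertices is $2\phi-4$. Hence, for
$\Lambda_A\subseteq\Lambda\subseteq M$,
\[
\ell^*(\Delta,\Lambda;1)=\sum_{\dim F\geq1}(-1)^{3-\dim F}\Vol_\Lambda(F)-(\phi-1),
\]
where $\Vol_\Lambda(F)=v(F)\,[\Lambda\cap W_F:\Lambda_A\cap W_F]$. This index is the
number of classes in $\Lambda/\Lambda_A$ with a representative in $W_F$. Thus
$\ell^*(\Delta,\Lambda;1)=\sum_{\chi\in\Lambda/\Lambda_A}b(\chi)$, which for $\Lambda=M$
gives the first statement by Theorem \ref{local}.

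If $\Lambda/\Lambda_A$ is cyclic, M\"obius inversion shows that $E_{\{1\},\Lambda}(1)$ is
the sum of $b(\chi)$ over the generators of $\Lambda/\Lambda_A$. In the same way
$E_{\{1\},\Lambda}(0)$ is the number of interior lattice points of $\Delta$ whose class
generates $\Lambda/\Lambda_A$. Now apply Theorem \ref{main}.
\end{proof}

\begin{example}
Let $A=\{a_0=0,a_1,a_2,a_3\}$, so that $Z$ is a Delsarte surface and $v(F)=1$ for all
$F$. A class $\chi$ is represented by $\sum\alpha_ia_i$ with $\alpha_i\in\qq/\zz$ and
$\sum\alpha_i=0$. It has a representative in $W_F$ exactly when $\alpha_i=0$ for all
$a_i\notin F$. It follows that $b(\chi)=1$ if no $\alpha_i$ vanishes, and $b(\chi)=0$
otherwise. Thus $\lambda(Z)$ is the number of $\chi$ such that no $\alpha_i$ vanishes
and, for some $u$ prime to the order of $\chi$, the fractional parts of the $u\alpha_i$
have sum $1$. This is Shioda's formula \cite{Sh2}.
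\end{example}

\begin{remark}
On a complete toric threefold the sections of any Weil divisor class have a basis of
monomials. Corollary \ref{one} therefore applies to every complete linear system whose
monomials span a three-dimensional polytope, even if it is not Cartier or has base
points. In particular Theorem \ref{main} gives the Lefschetz number of the very general
surface of any degree in any weighted projective space of dimension three.
\end{remark}

\section{Applications to toric threefolds}\label{sec-app}
Let $X$ be a normal projective toric threefold, not necessarily simplicial, and let $L$
be an ample line bundle on $X$ with polytope $\Delta$. We take $A=\Delta\cap M$, with
$0\in A$, and put $q=[M:\Lambda_A]$. This is the degree of the morphism from $X$ onto
its image under $|L|$. Recall that $H^0(X,K_X+L)\neq0$ exactly when $\Delta$ has an
interior lattice point.

\begin{theorem}\label{toric}
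Let $S\in|L|$ be very general. The restriction $\Cl(X)\to\Cl(S)$ is injective, and its
cokernel is free of rank
\[
\begin{cases}
\left(1-\frac1q\right)L^3&\text{if } H^0(X,K_X+L)\neq0,\\
\ell^*(\Delta,M;1)&\text{otherwise.}
\end{cases}
\]
In particular, if $K_X+L$ is effective, then $\Cl(X)\to\Cl(S)$ is an isomorphism if and
only if $|L|$ is birational onto its image.
\end{theorem}

\begin{proof}
The system $|L|$ is base point free. By Bertini's theorems $S$ is normal, meets the
singular locus of $X$ in finitely many points, and meets each invariant prime divisor of
$X$ in an irreducible curve, with multiplicity one. Let $Z=S\cap T$. The map from $T$ to
projective space given by $A$ has finite fibres, so the Lefschetz theorem of
\cite[Part II, \S1.2]{GM} gives $H_1(Z,\zz)\cong H_1(T,\zz)$.

The group $\mathcal O(Z)^*/\cc^*$ embeds in $H^1(Z,\zz)=M$, hence every unit on $Z$ is a
constant multiple of a monomial. Therefore the relations among the curves of
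$S\setminus Z$ in $\Cl(S)$ are the same as those among the invariant divisors in
$\Cl(X)$, and we have an exact sequence
\[
0\to\Cl(X)\to\Cl(S)\to\Pic(Z)\to0.
\]
Let $\bar Z$ be a smooth projective compactification of $Z$. Since $H^1(Z)=H^1(T)$ has
weight two, $H^1(\bar Z)=0$ and $\Pic(\bar Z)$ embeds in $H^2(\bar Z,\zz)$. The kernel of
$H^2(\bar Z,\zz)\to H^2(Z,\zz)$ is generated by the boundary curves, so $\Pic(Z)$ embeds
in $H^2(Z,\zz)$. This group is torsion free because $H_1(Z,\zz)$ is. Thus $\Pic(Z)$ is
free of rank $\dim P^2(Z)-\lambda(Z)$.

We now use Corollary \ref{one}. If $\Delta$ has no interior lattice point, then
$\lambda(Z)=0$ and we are done. Otherwise $\mathcal T=\{0\}$, because all lattice points
of $\Delta$ belong to $A$, and the rank is $\sum_{\chi\neq0}b(\chi)$. A lattice segment
or polygon contains a unimodular simplex, so that $M\cap W_F\subseteq\Lambda_A$ for every
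proper face $F$. Hence $b(\chi)=v(\Delta)=L^3/q$ for each of the $q-1$ classes
$\chi\neq0$.
\end{proof}

The three-dimensional lattice polytopes with $q>1$ have been classified by Blanco and
Santos \cite{BS}. Together with Theorem \ref{toric}, their classification lists all the
pairs $(X,L)$ with $K_X+L$ effective for which the Noether--Lefschetz theorem fails.

\begin{example}
Let $M=\zz^3+\zz\cdot\frac15(1,2,3)$ and let $\Delta$ be the tetrahedron with vertices
$e_1,e_2,e_3$ and $-e_1-e_2-e_3$. The barycentric coordinates of a point of
$M\setminus\zz^3$ are pairwise distinct and differ by multiples of $\frac15$. If they
were non-negative, their sum would be at least $\frac65$. Thus $A$ consists of the
vertices and the origin, $\Lambda_A=\zz^3$, $q=5$ and $L^3=20$. The very general surface
$S\in|L|$ has geometric genus one and Lefschetz number $b(0)=4-4+6-3=3$. The group
$\Cl(X)$ has rank $1$, while $\Cl(S)$ has rank $17$.
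\end{example}

Shioda \cite{Sh1} proved that the surface below with $s=0$ has Picard number one when
$e\geq5$ is prime. With one more monomial this holds in every degree.

\begin{proposition}
Let $e\geq4$ and let $s\in\cc$ be transcendental. The surface
\[
S_s=\{w^e+xy^{e-1}+yz^{e-1}+zx^{e-1}+s\,xw^{e-1}=0\}\subset\pp^3
\]
is smooth and has Picard number one.
\end{proposition}

\begin{proof}
The surface $S_0$ is a cyclic cover of the plane branched along the smooth curve
$xy^{e-1}+yz^{e-1}+zx^{e-1}=0$, so it is smooth. Hence $S_s$ is smooth for
transcendental $s$, and $h^{2,0}(S_s)>0$. Its four coordinate plane sections are
irreducible. Indeed the section $w=0$ is the curve above, and each of the other three is
defined by a polynomial which is linear in one variable, with coprime coefficients.

In the chart $w=1$ the support consists of $0$, $(1,e-1,0)$, $(0,1,e-1)$, $(e-1,0,1)$
and $(1,0,0)$, and these vectors generate $\zz^3$. By rescaling $x,y,z,w$, a very general
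surface with this support takes the form $S_s$ for some transcendental $s$. For this
value, Corollary \ref{nl} shows that $\NS(S_s)\otimes\qq$ is spanned by the plane
sections, so that $\rho(S_s)=1$. Any two transcendental numbers are conjugate under an
automorphism of $\cc$, and conjugate surfaces have the same Picard number.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BB} V.~V. Batyrev and L.~A. Borisov, \emph{Mirror duality and string-theoretic
Hodge numbers}, Invent. Math. \textbf{126} (1996), 183--203.

\bibitem{BS} M.~Blanco and F.~Santos, \emph{Non-spanning lattice $3$-polytopes},
J. Combin. Theory Ser. A \textbf{161} (2019), 112--133.

\bibitem{BM} L.~A. Borisov and A.~R. Mavlyutov, \emph{String cohomology of Calabi--Yau
hypersurfaces via mirror symmetry}, Adv. Math. \textbf{180} (2003), 355--390.

\bibitem{BG} U.~Bruzzo and A.~Grassi, \emph{Picard group of hypersurfaces in toric
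$3$-folds}, Internat. J. Math. \textbf{23} (2012), 1250028.

\bibitem{Br} J.-L. Brylinski, \emph{Transformations canoniques, dualit\'e projective,
th\'eorie de Lefschetz, transformations de Fourier et sommes trigonom\'etriques},
Ast\'erisque \textbf{140--141} (1986), 3--134.

\bibitem{CDK} E.~Cattani, P.~Deligne and A.~Kaplan, \emph{On the locus of Hodge classes},
J. Amer. Math. Soc. \textbf{8} (1995), 483--506.

\bibitem{Co} D.~A. Cox, \emph{Picard numbers of surfaces in $3$-dimensional weighted
projective spaces}, Math. Z. \textbf{201} (1989), 183--189.

\bibitem{DK} V.~I. Danilov and A.~G. Khovanskii, \emph{Newton polyhedra and an algorithm
for computing Hodge--Deligne numbers}, Math. USSR-Izv. \textbf{29} (1987), 279--298.

\bibitem{dJS} A.~J. de Jong and J.~H.~M. Steenbrink, \emph{Picard numbers of surfaces in
$3$-dimensional weighted projective spaces}, Math. Z. \textbf{206} (1991), 341--344.

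\bibitem{De} P.~Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math. IH\'ES \textbf{40}
(1971), 5--57.

\bibitem{DHKOP} C.~Doran, A.~Harder, L.~Katzarkov, M.~Ovcharenko and V.~Przyjalkowski,
\emph{Modularity of Landau--Ginzburg models}, arXiv:2307.15607.

\bibitem{GM} M.~Goresky and R.~MacPherson, \emph{Stratified Morse theory}, Springer,
Berlin, 1988.

\bibitem{KS} E.~Katz and A.~Stapledon, \emph{Tropical geometry, the motivic nearby fiber,
and limit mixed Hodge numbers of hypersurfaces}, Res. Math. Sci. \textbf{3} (2016),
Paper No. 10.

\bibitem{Ka} N.~M. Katz, \emph{Moments, monodromy, and perversity: a Diophantine
perspective}, Ann. of Math. Stud. 159, Princeton University Press, 2005.

\bibitem{Kh} A.~G. Khovanskii, \emph{Newton polytopes and irreducible components of
complete intersections}, Izv. Math. \textbf{80} (2016), 263--284.

\bibitem{Mo} B.~G. Moishezon, \emph{Algebraic homology classes on algebraic varieties},
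Izv. Akad. Nauk SSSR Ser. Mat. \textbf{31} (1967), 225--268.

\bibitem{RS} G.~V. Ravindra and V.~Srinivas, \emph{The Noether--Lefschetz theorem for the
divisor class group}, J. Algebra \textbf{322} (2009), 3373--3391.

\bibitem{Ro} F.~Rohsiepe, \emph{Lattice polarized toric K3 surfaces},
arXiv:hep-th/0409290.

\bibitem{Sh1} T.~Shioda, \emph{On the Picard number of a complex projective variety},
Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{14} (1981), 303--321.

\bibitem{Sh2} T.~Shioda, \emph{An explicit algorithm for computing the Picard number of
certain algebraic surfaces}, Amer. J. Math. \textbf{108} (1986), 415--432.

\bibitem{Sta} R.~P. Stanley, \emph{Subdivisions and local $h$-vectors},
J. Amer. Math. Soc. \textbf{5} (1992), 805--851.

\bibitem{Ste} J.~H.~M. Steenbrink, \emph{On the Picard group of certain smooth surfaces in
weighted projective spaces}, Algebraic geometry (La R\'abida, 1981), Lecture Notes in
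Math. 961, Springer, 1982, 302--313.

\bibitem{Sto} U.~Storch, \emph{Die Picard-Zahlen der Singularit\"aten
$t_1^{r_1}+t_2^{r_2}+t_3^{r_3}+t_4^{r_4}=0$}, J. Reine Angew. Math. \textbf{350} (1984),
188--202.

\bibitem{Vo} C.~Voisin, \emph{The generalized Hodge and Bloch conjectures are equivalent
for general complete intersections}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{46}
(2013), 449--475.

\end{thebibliography}
\end{document}
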